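\documentclass[fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{On the characterization of inclusions between $\Sigma_1$ quantified provability logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PA}{\mathbf{PA}}
\newcommand{\IS}{\mathbf{I\Sigma_1}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\LA}{\mathcal{L}_A}
\newcommand{\PR}{\mathrm{Pr}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Ax}{\mathrm{Ax}}
\newcommand{\gdl}[1]{\ulcorner#1\urcorner}
\newcommand{\QPL}{\mathsf{QPL}}
\newcommand{\Th}{\mathsf{Th}}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Kurahashi's characterization of inclusions between quantified provability logics under $\Sigma_1$ arithmetical interpretations.
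The formalization of Tennenbaum's theorem behind the original proof is replaced by one comparison of witnesses.
We also derive his theorem on provability predicates under unrestricted interpretations from this characterization.
\end{abstract}

\section{Introduction}

Provability logic describes in a modal language the laws of formal provability that a theory can verify.
In the propositional language these laws hardly depend on the theory: by Solovay's theorem \cite{Sol76}, they form the logic $\GL$ for every $\Sigma_1$-sound recursively enumerable extension of $\PA$.
Quantifiers change the picture.
Let $\QPL_\tau(T)$ be the quantified provability logic of a theory $T$ whose axioms are defined by a $\Sigma_1$ formula $\tau(v)$.
This logic is $\Pi^0_2$-complete in the case of $\PA$ (Vardanyan \cite{Var86}), it depends on $T$ (Montagna \cite{Mon84}), and for a fixed $T$ it still depends on $\tau(v)$ (Artemov \cite{Art86}).

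Kurahashi \cite{Kur22} studied when one such logic is contained in another.
For the logics $\QPL^{\Sigma_1}_\tau(T)$, in which predicate symbols are interpreted by $\Sigma_1$ formulas only, he found a complete answer \cite[Theorem 4.6]{Kur22}.
If $T_0$ and $T_1$ are recursively enumerable extensions of $\IS$, then $\QPL^{\Sigma_1}_{\tau_0}(T_0) \subseteq \QPL^{\Sigma_1}_{\tau_1}(T_1)$ holds exactly when $T_1$ proves every theorem of $T_0$ and, for every formula $\varphi(\vec{x})$,
\[
	T_1 \vdash \forall \vec{x} \left(\PR_{\tau_0}(\gdl{\varphi(\vec{\dot{x}})}) \leftrightarrow \PR_{\tau_1}(\gdl{\varphi(\vec{\dot{x}})})\right).
\]

The weight of his proof rests on a $\Sigma_1$ version of Artemov's Lemma.
It is obtained by modifying the proof of the original lemma (Artemov \cite{Art85}, Boolos \cite[Chapter 17]{Boo93}), which de Jonge \cite{DeJ05} had adapted to $\IS$.
An interpretation $f$ defines a structure $M_f$ inside a model $M$ of arithmetic, and one shows $M \cong M_f$ by carrying out the proof of Tennenbaum's theorem in $M$.
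That proof codes a set separating a recursively inseparable pair by an element of $M_f$, and then decodes the set by means of the operations of $M_f$.
Thus $M_f$ must satisfy enough arithmetic for the coding, and the decoding must be shown to be effective in $M$.

In the present paper, we remove both the coding and the decoding.
We use two additional predicate symbols, one for a fixed bounded formula $\rho$ and one for its negation.
Every $\Sigma_1$ interpretation then makes $\rho^{M_f}$ decidable in $M$ by definition, and a diagonal argument of a few lines gives $M \cong M_f$.
The only arithmetic required of $M_f$ consists of order axioms and the recursion equations for $+$ and $\times$.
No induction or overspill is used in $M_f$, and we do not need to show that the negations of its atomic relations are $\Sigma_1$.

The ingredients have the following sources.
The comparison of $M$ with $M_f$ is Artemov's method, and the passage from the isomorphism to the characterization follows Kurahashi.
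The formula $\rho$ is a witness comparison in the manner of Rosser \cite{Ros36} and Kleene \cite{Kle50}.
The idea of excluding nonstandard elements by an axiom that makes a bounded search decidable comes from Plisko's work on realizability \cite{Pli77} (see also \cite[Section 4]{Pli22}).
Our contribution is to combine them over $\IS$ into a short and complete proof.
Visser and de Jonge \cite{VD06} also avoided Tennenbaum's theorem, for the different purpose of generalizing Vardanyan's theorem.
We use no result of these papers.

The characterization is proved in Section \ref{Sec:Main}.
Section \ref{Sec:All} is an application, in which we deduce Kurahashi's theorem on unrestricted interpretations \cite[Theorem 3.7]{Kur22}.

\section{Preliminaries}

We work in the language $\LA = \{0, S, +, \times, <, =\}$.
The letters $T$, $T_0$ and $T_1$ stand for recursively enumerable extensions of $\IS$, with no assumption of soundness or consistency, and $\Th(T)$ is the set of sentences provable in $T$.
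The formulas $\tau(v)$, $\tau_0(v)$ and $\tau_1(v)$ are $\Sigma_1$ formulas defining the respective sets of axioms in the standard model.
Let $\PR_\tau(x)$ be the usual $\Sigma_1$ provability predicate built from $\tau(v)$.
We abbreviate $\PR_\tau(\gdl{\varphi(\vec{\dot{x}})})$ to $\PR_\tau[\varphi(\vec{x})]$; this formula has the same free variables as $\varphi(\vec{x})$.

The term $\Delta_0$ is meant literally, whereas a formula is also called $\Sigma_1$ if it is equivalent to a $\Sigma_1$ formula in $\IS$.
Recall that $\IS$ codes finite sequences, and that the $\Sigma_1$ formulas are closed under $\land$, $\lor$, $\exists$ and bounded quantifiers.
We quote two textbook facts.

\begin{fact}[Derivability conditions (see \cite{Boo93, HP93})]\label{DC}\leavevmode
\begin{enumerate}
	\item $T \vdash \varphi(\vec{x})$ implies $\IS \vdash \PR_\tau[\varphi(\vec{x})]$;
	\item $\IS \vdash \PR_\tau[\varphi(\vec{x}) \to \psi(\vec{x})] \land \PR_\tau[\varphi(\vec{x})] \to \PR_\tau[\psi(\vec{x})]$;
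	\item $\IS \vdash \sigma(\vec{x}) \to \PR_\tau[\sigma(\vec{x})]$ for every $\Sigma_1$ formula $\sigma(\vec{x})$. \qed
\end{enumerate}
\end{fact}

\begin{fact}[Universal $\Sigma_1$ formula (see {\cite[Section I.1(d)]{HP93}})]\label{Univ}
There is a $\Delta_0$ formula $\delta(u, x, y, w)$ with the following property.
If $M \models \IS$ and $X \subseteq M^2$ is $\Sigma_1$-definable in $M$ with parameters, then for some $e \in M$,
\[
	X = \{(a, c) \mid M \models \exists w\, \delta(e, a, c, w)\}.
\]
\qed
\end{fact}

Here $\exists w\, \delta$ is the satisfaction predicate for $\Sigma_1$ formulas, and $e$ codes a definition of $X$ together with its parameters.

Modal formulas are built from predicate symbols and $\bot$ by connectives, quantifiers and $\Box$.
They contain no equality, constants or function symbols.

\begin{defn}
An \textit{arithmetical interpretation} $f$ assigns to each atomic formula $P(\vec{x})$ an $\LA$-formula with the same free variables, compatibly with substitution of variables.
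It is $\Sigma_1$ if all its values are $\Sigma_1$.
Its extension $f_\tau$ to all modal formulas sends $\bot$ to $0 = \overline{1}$, commutes with connectives and quantifiers, and sends $\Box A$ to $\PR_\tau[f_\tau(A)]$.
We omit the subscript $\tau$ when the modal formula contains no $\Box$.

The logic $\QPL_\tau(T)$ consists of the modal sentences $A$ such that $T \vdash f_\tau(A)$ for all $f$.
The logic $\QPL^{\Sigma_1}_\tau(T)$ is defined likewise, with $f$ ranging over $\Sigma_1$ interpretations.
\end{defn}

We fix predicate symbols $P_Z$, $P_S$, $P_A$, $P_M$, $P_L$ and $P_E$ for the formulas
\[
	x = 0, \quad Sx = y, \quad x + y = z, \quad x \times y = z, \quad x < y, \quad x = y,
\]
respectively.
By unnesting terms, each $\LA$-formula $\varphi$ becomes a logically equivalent formula whose atomic subformulas have these six forms.
Replacing them by the corresponding predicate symbols gives a modal formula $\varphi^\circ$ without $\Box$.

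\section{$\Sigma_1$ arithmetical interpretations}\label{Sec:Main}

In this section, we first write down a modal sentence $\Ax$ that determines arithmetic up to isomorphism under $\Sigma_1$ interpretations.
We then prove the characterization.

\subsection{A sentence that determines arithmetic}

Let $\beta$ be the $\LA$-sentence saying that $<$ is a strict linear order with least element $0$, that $Sx$ is the immediate successor of $x$ in this order, and that the following equations hold:
\[
	x + 0 = x, \quad x + Sy = S(x + y), \quad x \times 0 = 0, \quad x \times Sy = x \times y + x.
\]
Let $\rho(x, y)$ be the $\Delta_0$ formula
\[
	\exists w < y \left(\delta(x, x, 0, w) \land \forall z < w\, \neg \delta(x, x, \overline{1}, z)\right),
\]
and take two further binary predicate symbols $P_\rho$ and $P_{\neg\rho}$.

\begin{defn}\label{DefAx}
The modal sentence $\Ax$ is the conjunction of:
\begin{enumerate}
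	\item the sentence saying that $P_E$ is an equivalence relation respected by $P_Z$, $P_S$, $P_A$, $P_M$ and $P_L$, and that modulo $P_E$, the predicate $P_Z$ defines one element and $P_S$, $P_A$, $P_M$ are graphs of total functions;
	\item $\beta^\circ$;
	\item $\forall x \forall y\, (P_\rho(x, y) \leftrightarrow \rho^\circ(x, y))$ and $\forall x \forall y\, (P_{\neg\rho}(x, y) \leftrightarrow \neg \rho^\circ(x, y))$.
\end{enumerate}
\end{defn}

The \textit{natural interpretation} $\nu$ sends each of our eight symbols to the $\Delta_0$ formula for which it stands, and the remaining symbols to arbitrary $\Delta_0$ formulas.
It is a $\Sigma_1$ interpretation, and for every $\LA$-formula $\varphi$,
\begin{equation}\label{Nat}
	\IS \vdash \nu(\Ax) \qquad \text{and} \qquad \IS \vdash \nu(\varphi^\circ) \leftrightarrow \varphi.
\end{equation}

Now let $f$ be any interpretation and let $M \models \IS + f(\Ax)$.
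By Clause 1, the equivalence classes $[b]$ of $f(P_E)$ in $M$ form an $\LA$-structure $M_f$, and for every $\LA$-formula $\varphi$,
\begin{equation}\label{Quot}
	M_f \models \varphi([b_1], \ldots, [b_n]) \iff M \models f(\varphi^\circ)(b_1, \ldots, b_n).
\end{equation}
In particular, $M_f \models \beta$.

An \textit{$x$-chain} is a coded sequence $(s_0, \ldots, s_x)$ such that $f(P_Z)(s_0)$ holds and $f(P_S)(s_i, s_{i+1})$ holds for all $i < x$.
Let $R_f(x, y)$ say that there is an $x$-chain $s$ with $f(P_E)(s_x, y)$.
If $f$ is $\Sigma_1$, then so is $R_f$.

\begin{lem}\label{Emb}
Let $f$ be $\Sigma_1$ and $M \models \IS + f(\Ax)$.
There is an embedding $j$ of $M$ onto an initial segment of $M_f$ such that $j(a) = [b]$ if and only if $M \models R_f(a, b)$.
\end{lem}
\begin{proof}
By $\Sigma_1$ induction on $a$, there is an $a$-chain for every $a \in M$.
If $s$ and $t$ are two $a$-chains, then $\Sigma_1$ induction on $i \leq a$ gives $f(P_E)(s_i, t_i)$.
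So we can define $j(a) := [s_a]$, and $j(a) = [b]$ is equivalent to $R_f(a, b)$.
We have $j(0) = 0$, and extending a chain by one term gives $j(Sa) = Sj(a)$.

Fix $a \in M$.
Each of the conditions
\[
	j(a + c) = j(a) + j(c), \qquad j(a \times c) = j(a) \times j(c), \qquad j(a) < j(a + Sc)
\]
on $c$ is $\Sigma_1$ in $M$.
For instance, the first is expressed by
\[
	\exists u \exists v \exists w \left(R_f(a, u) \land R_f(c, v) \land R_f(a + c, w) \land f(P_A)(u, v, w)\right).
\]
Since $M_f \models \beta$, they follow one after another by induction on $c$.
The third says that $j$ is strictly increasing, so $j$ is an embedding.

Finally, suppose $[b] \notin j(M)$.
The condition $j(c) < [b]$ is also $\Sigma_1$ in $M$.
We have $j(0) \leq [b]$, and $j(c) < [b]$ implies $j(Sc) \leq [b]$.
Equality is excluded in both cases, so induction gives $j(c) < [b]$ for all $c \in M$.
Hence $j(M)$ is an initial segment.
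\end{proof}

It follows, by the usual induction on formulas, that $j$ preserves the truth and falsity of $\Delta_0$ formulas.
The next lemma takes the place of Tennenbaum's theorem.

\begin{lem}\label{Onto}
The embedding $j$ of Lemma \ref{Emb} is onto $M_f$.
\end{lem}
\begin{proof}
Suppose $[b] \notin j(M)$, so that $[b]$ lies above $j(M)$.
Let
\[
	X := \{(a, 0) \mid M_f \models \neg\rho(j(a), [b])\} \cup \{(a, 1) \mid M_f \models \rho(j(a), [b])\}.
\]
By Clause 3 of Definition \ref{DefAx} and (\ref{Quot}), the set $X$ is defined in $M$ by the $\Sigma_1$ formula
\[
	\exists u \left(R_f(x, u) \land \bigl((y = 0 \land f(P_{\neg\rho})(u, b)) \lor (y = \overline{1} \land f(P_\rho)(u, b))\bigr)\right).
\]
Take $e \in M$ for $X$ as in Fact \ref{Univ}, and for $i \in \{0, 1\}$ let
\[
	W_i := \{w \in M_f \mid M_f \models \delta(j(e), j(e), \overline{i}, w)\}.
\]
Since $\delta$ is $\Delta_0$, the set $W_i$ meets $j(M)$ if and only if $(e, i) \in X$.
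Moreover, $\rho(j(e), [b])$ says in $M_f$ that some $w \in W_0$ below $[b]$ has no element of $W_1$ below it.

If $\rho(j(e), [b])$ is false, then $W_0$ meets $j(M)$ and $W_1$ does not.
As $j(M)$ is an initial segment below $[b]$, any $w \in W_0 \cap j(M)$ makes $\rho(j(e), [b])$ true.

If $\rho(j(e), [b])$ is true, then $W_1$ meets $j(M)$ and $W_0$ does not.
An element of $W_1 \cap j(M)$ then lies below every element of $W_0$, which makes $\rho(j(e), [b])$ false.

Both cases are contradictory.
\end{proof}

Thus $j$ is an isomorphism.
We write $R_f(\vec{x}, \vec{y})$ for $\bigwedge_i R_f(x_i, y_i)$, the empty conjunction being true.
From (\ref{Quot}) and the completeness theorem, we obtain the $\Sigma_1$ version of Artemov's Lemma for our sentence $\Ax$.

\begin{prop}\label{Transfer}
For every $\Sigma_1$ interpretation $f$ and every $\LA$-formula $\varphi(\vec{x})$,
\begin{enumerate}
	\item $\IS \vdash f(\Ax) \to \forall y \exists x\, R_f(x, y)$;
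	\item $\IS \vdash f(\Ax) \land R_f(\vec{x}, \vec{y}) \to \left(\varphi(\vec{x}) \leftrightarrow f(\varphi^\circ)(\vec{y})\right)$. \qed
\end{enumerate}
\end{prop}

\subsection{The characterization of inclusions}

Kurahashi's theorem is the equivalence of Clauses 1 and 3 below.
Clause 2 records that a single interpretation suffices on the side of $T_1$.

\begin{thm}\label{MT}
The following conditions are equivalent:
\begin{enumerate}
	\item $\QPL^{\Sigma_1}_{\tau_0}(T_0) \subseteq \QPL^{\Sigma_1}_{\tau_1}(T_1)$.
	\item $T_1 \vdash \nu_{\tau_1}(A)$ for every $A \in \QPL^{\Sigma_1}_{\tau_0}(T_0)$.
	\item $\Th(T_0) \subseteq \Th(T_1)$, and for every $\LA$-formula $\varphi(\vec{x})$,
\[
	T_1 \vdash \forall \vec{x} \left(\PR_{\tau_0}[\varphi(\vec{x})] \leftrightarrow \PR_{\tau_1}[\varphi(\vec{x})]\right).
\]
\end{enumerate}
\end{thm}
\begin{proof}
$(1 \Rightarrow 2)$: This holds because $\nu$ is $\Sigma_1$.

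$(2 \Rightarrow 3)$: If $T_0$ proves a sentence $\varphi$, then $\Ax \to \varphi^\circ$ belongs to $\QPL^{\Sigma_1}_{\tau_0}(T_0)$ by Proposition \ref{Transfer}.2.
Clause 2 and (\ref{Nat}) give $T_1 \vdash \varphi$.

Next, let $\varphi(\vec{x})$ be any formula, let $\psi(\vec{x})$ be $\PR_{\tau_0}[\varphi(\vec{x})]$, and let $A$ be the modal sentence
\[
	\Ax \land \Box \Ax \to \forall \vec{y} \left(\psi^\circ(\vec{y}) \leftrightarrow \Box \varphi^\circ(\vec{y})\right).
\]
We show that $\IS \vdash f_{\tau_0}(A)$ for every $\Sigma_1$ interpretation $f$.
Argue in $\IS$, assuming $f(\Ax)$ and $\PR_{\tau_0}[f(\Ax)]$.
Given $\vec{y}$, choose $\vec{x}$ with $R_f(\vec{x}, \vec{y})$ by Proposition \ref{Transfer}.1.
Since $R_f$ is $\Sigma_1$, we also have $\PR_{\tau_0}[R_f(\vec{x}, \vec{y})]$.
Then
\[
	f(\psi^\circ)(\vec{y}) \leftrightarrow \PR_{\tau_0}[\varphi(\vec{x})] \qquad \text{and} \qquad \PR_{\tau_0}[\varphi(\vec{x})] \leftrightarrow \PR_{\tau_0}[f(\varphi^\circ)(\vec{y})].
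\]
The first equivalence is Proposition \ref{Transfer}.2 for $\psi$.
The second is Proposition \ref{Transfer}.2 for $\varphi$, placed under $\PR_{\tau_0}$ by Facts \ref{DC}.1 and \ref{DC}.2.
This proves $f_{\tau_0}(A)$.

Hence $A \in \QPL^{\Sigma_1}_{\tau_0}(T_0)$, and so $T_1 \vdash \nu_{\tau_1}(A)$.
By (\ref{Nat}) and Fact \ref{DC}, the antecedent of $\nu_{\tau_1}(A)$ is provable in $\IS$, and its consequent is equivalent to $\forall \vec{y}\, (\psi(\vec{y}) \leftrightarrow \PR_{\tau_1}[\varphi(\vec{y})])$, as required.

$(3 \Rightarrow 1)$: For any interpretation $f$, we have $T_1 \vdash f_{\tau_0}(A) \leftrightarrow f_{\tau_1}(A)$ by induction on the modal formula $A$.
Only the case of $\Box B$ needs an argument, and there $T_1$ proves
\[
	\PR_{\tau_0}[f_{\tau_0}(B)] \leftrightarrow \PR_{\tau_1}[f_{\tau_0}(B)] \qquad \text{and} \qquad \PR_{\tau_1}[f_{\tau_0}(B)] \leftrightarrow \PR_{\tau_1}[f_{\tau_1}(B)],
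\]
the first by Clause 3, and the second by the induction hypothesis and Fact \ref{DC}.
Since $\Th(T_0) \subseteq \Th(T_1)$, it follows that $T_0 \vdash f_{\tau_0}(A)$ implies $T_1 \vdash f_{\tau_1}(A)$.
\end{proof}

\section{Unrestricted arithmetical interpretations}\label{Sec:All}

In this section, we apply Theorem \ref{MT} to the logics $\QPL_\tau(T)$.
Let $\Con_\tau$ be $\neg \PR_\tau[0 = \overline{1}]$, let $T^+$ be $T + \Con_\tau$, and let $\tau^+(v)$ be its definition $\tau(v) \lor v = \gdl{\Con_\tau}$.
By the formalized deduction theorem, $\IS \vdash \PR_{\tau^+}[\varphi(\vec{x})] \leftrightarrow \PR_\tau[\Con_\tau \to \varphi(\vec{x})]$.

\begin{prop}\label{Red}
If $\QPL_{\tau_0}(T_0) \subseteq \QPL_{\tau_1}(T_1)$, then $\QPL^{\Sigma_1}_{\tau_0^+}(T_0^+) \subseteq \QPL^{\Sigma_1}_{\tau_1^+}(T_1^+)$.
\end{prop}
\begin{proof}
Define a translation $A \mapsto A^\ast$ that fixes $\bot$, commutes with connectives and quantifiers, and satisfies
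\[
	P(\vec{x})^\ast :\equiv \Box P(\vec{x}), \qquad (\Box B)^\ast :\equiv \Box(\neg \Box \bot \to B^\ast).
\]
For any interpretation $f$, let $g$ be the $\Sigma_1$ interpretation sending $P(\vec{x})$ to $\PR_{\tau_0}[f(P(\vec{x}))]$.
By induction on $A$,
\[
	\IS \vdash f_{\tau_0}(A^\ast) \leftrightarrow g_{\tau_0^+}(A) \qquad \text{and} \qquad \IS \vdash \Con_{\tau_1} \to \bigl(\nu_{\tau_1}(A^\ast) \leftrightarrow \nu_{\tau_1^+}(A)\bigr).
\]
The atomic case of the first claim is the definition of $g$.
That of the second is Fact \ref{DC}.3, applied to the $\Delta_0$ formula $\nu(P(\vec{x}))$ and to its negation.
In both claims, the case of $\Box B$ follows from the induction hypothesis by Fact \ref{DC} and the formalized deduction theorem.

Let $A \in \QPL^{\Sigma_1}_{\tau_0^+}(T_0^+)$.
By the first claim, $\neg \Box \bot \to A^\ast$ belongs to $\QPL_{\tau_0}(T_0)$, and hence to $\QPL_{\tau_1}(T_1)$.
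By the second, $T_1^+ \vdash \nu_{\tau_1^+}(A)$.
So Clause 2 of Theorem \ref{MT} holds for $\tau_0^+$ and $\tau_1^+$.
\end{proof}

\begin{cor}[Kurahashi {\cite[Theorem 3.7]{Kur22}}]
Assume that $T_0$ extends $\PA$ and that $\QPL_{\tau_0}(T_0) \subseteq \QPL_{\tau_1}(T_1)$.
Then for every $\LA$-formula $\varphi(\vec{x})$,
\[
	T_1 \vdash \forall \vec{x} \left(\PR_{\tau_0}[\Con_{\tau_0} \to \varphi(\vec{x})] \leftrightarrow \PR_{\tau_1}[\Con_{\tau_1} \to \varphi(\vec{x})]\right).
\]
\end{cor}
\begin{proof}
The displayed sentence is provable in $T_1 + \Con_{\tau_1}$ by Proposition \ref{Red} and Theorem \ref{MT}.
For $T_1 + \neg \Con_{\tau_1}$, we argue as in \cite[Proposition 3.3]{Kur22}.
Write $\neg \Con_{\tau_0}$, up to equivalence in $\IS$, as a sentence $\sigma$ of the form $\exists w\, \theta(w)$ with $\theta$ in $\Delta_0$.
In the proof of Lemma \ref{Emb}, the assumption that $f$ is $\Sigma_1$ served only to justify the inductions.
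Hence that lemma holds for every $f$ when $M \models \PA + f(\Ax)$, and in that case $M \models \sigma$ implies $M_f \models \sigma$.
Therefore $\Ax \land \Box \bot \to \sigma^\circ$ belongs to $\QPL_{\tau_0}(T_0)$, and so to $\QPL_{\tau_1}(T_1)$.
Applying $\nu_{\tau_1}$, we get $T_1 \vdash \neg \Con_{\tau_1} \to \neg \Con_{\tau_0}$.
Thus $T_1 + \neg \Con_{\tau_1}$ proves both sides of the equivalence for all $\vec{x}$.
\end{proof}

\end{document}
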